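\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\bfseries Minimal rise of parton densities at small $x$ values.\\
Gluon and charm beyond the flat initial conditions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm
\centerline{\bf Abstract}
The Bessel-like rise of parton densities is known as a small-$x$ approximation
for flat or soft initial conditions. We prove that at leading order, with the
complete splitting functions, it is also a lower bound. For every non-negative
input that does not increase with $x$, the slopes of the gluon density and of
the massive charm structure function obey an explicit inequality at all $x$ and
$Q^2$. At sufficiently small $x$ a flat input gives exactly the smallest slope
of $F_2$. For the gluon and charm, a sharp small-$x$ bound holds for
non-negative inputs of any shape once the coupling has fallen by a factor of
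$2.9$. The usual small-$x$ formula for $F_2^c$ is shown to be an overestimate
and is corrected.

\vskip 10mm
The rise of the structure function (SF) $F_2$ observed at HERA
\cite{HERA} has a simple description in the generalized double asymptotic
scaling (DAS) approach \cite{KP}, which goes back to \cite{DR,BF}.
Kotikov and Shaikhatdenov \cite{KS} applied it to the combined H1\&ZEUS data in
the fixed flavor scheme with a massive charm quark. The same approach gives the
effective slopes \cite{KP,slopes} and compact formulas for charm \cite{charm},
and it has been joined to the large-$x$ asymptotics in a fitted
parametrization \cite{AKL}.

These results start from a particular input and drop terms whose size at a given
$x$ is not controlled. Other soft inputs have the same asymptotics \cite{BF},
but its onset depends on the input. Positivity is preserved by the leading order
(LO) evolution \cite{pos}, and it was recently used to bound the speed of the
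evolution in $Q^2$ \cite{BP}. We know of no earlier bound on the local
$x$ slope that is uniform in the input. Here we derive such bounds, without
assuming a flat input and, in Theorem 1, without assuming that $x$ is small.

We work at LO with $f$ light flavors. The coupling $a_s=\alpha_s/(4\pi)$ enters
the evolution only through $\tau=\int_{Q_0^2}^{Q^2}a_s\,d\ln\mu^2>0$. For the
standard coupling
\[
\tau=\frac{s}{\beta_0},\qquad s=\ln\frac{a_s(Q_0^2)}{a_s(Q^2)},\qquad
\beta_0=11-\frac{2f}{3}.
\]
The ``frozen'' and analytic couplings change only the value of $\tau$, so the
results cover them as well.

Let $f_q$ and $f_g$ be the singlet and gluon densities multiplied by $x$.
We take $F_2=F_2^l+F_2^c$ with the light part
$F_2^l=e\,(f_q+\frac23fa_sf_g)$ of \cite{KS}, where $e$ is the mean squared
light-quark charge. For charm we keep the full photon--gluon fusion
integral \cite{Witten,charm},
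\begin{equation}
F_2^c(x)=e_c^2a_s\int_x^{z_c}dz\,C(z)f_g(x/z),\qquad
z_c=\frac1{1+4c},\quad c=\frac{m_c^2}{Q^2},
\label{Fc}
\end{equation}
which vanishes for $x\ge z_c$. The scale of $a_s$ in these prefactors is
arbitrary. With $v=\sqrt{1-4cz/(1-z)}$ and $L=\ln\frac{1+v}{1-v}$,
\[
C=2\bigl[1-2(1-2c)z+2(1-6c-4c^2)z^2\bigr]L-2\bigl[1-4(2-c)z(1-z)\bigr]v .
\]
This is a partonic cross section up to a positive factor, so $C\ge0$.
Put $M(\omega)=\int_0^{z_c}dz\,z^\omega C(z)$. In \cite{KS}, Eq.~(\ref{Fc}) is
replaced by
\begin{equation}
F_2^{c,{\rm DAS}}=e_c^2a_sM(0)f_g(x),\qquad M(0)=\tfrac23\bigl[1+2(1-c)J\bigr],
\label{FcDAS}
\end{equation}
where $J=\sqrt{z_c}\,\ln[(1+\sqrt{z_c})/(1-\sqrt{z_c})]$.

For the flat input $f_a(x,Q_0^2)=A_a$, the growing parts of the densities
are \cite{KP}
\[
f_g^+\simeq\Bigl(A_g+\frac49A_q\Bigr)I_0(\sigma)\,e^{-(11+2f/27)\tau},\qquad
f_q^+\simeq\frac f9\,\frac{\rho I_1(\sigma)}{I_0(\sigma)}\,f_g^+ ,
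\]
up to relative corrections $O(\rho)$. Here $I_\nu$ are modified Bessel
functions and
\[
Y=\ln\frac1x,\qquad \sigma=2\sqrt{12\tau Y},\qquad \rho=\frac{\sigma}{2Y}.
\]

We now allow any locally bounded non-negative input, and call it
{\it monotone} if neither $f_q(x,Q_0^2)$ nor $f_g(x,Q_0^2)$ increases with $x$.
We say that $F$ {\it rises with exponent $\lambda$ down to $x$} if
\begin{equation}
F(x_1)\ \ge\ (x_2/x_1)^{\lambda}\,F(x_2)\qquad\mbox{for all }x\le x_1\le x_2<1 .
\label{rise}
\end{equation}
For smooth $F$ this says that the effective slope $\partial\ln F/\partial Y$ is
at least $\lambda$ on the whole interval.

\medskip\noindent
{\bf Theorem 1.} {\it Let $0<x<1$, $\tau>0$ and
\begin{equation}
\Lambda=\frac{\sqrt{7/8}\;\sigma-1-(7+2f/3)\,\tau}{2\,(Y+\tau)} .
\label{Lam}
\end{equation}
Let $F$ be $f_g$ or any convolution of $f_g$ with a non-negative kernel, such
as $F_2^c$.

(a) For every monotone input, $F$ rises with exponent $\Lambda$ down to $x$.

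(b) For every non-negative input and almost every $x$,
$F(x)\ge\Lambda\int_x^1F(x')\,dx'/x'$.}

\medskip
For $f=3$ the numerator of (\ref{Lam}) is $\sqrt{7/8}\,\sigma-1-s$. The theorem
also applies to the charm part of $F_L$, and to the gluon-driven part of the
scaling violation, $\partial_\tau f_q-P_{qq}\otimes f_q=P_{qg}\otimes f_g$.

The next result gives the best exponent at small $x$, including that of the
complete $F_2$. Let $\lambda_{\min}(x)$ be the largest exponent for which
(\ref{rise}) holds for all inputs of a given class. In all limits $x\to0$
below, $\tau$ and $c$ are fixed.

\medskip\noindent
{\bf Theorem 2.} {\it (a) Let $F$ be $F_2$, $F_2^c$, $f_g$ or $f_q$, and
consider monotone inputs. For all sufficiently small $x$, $\lambda_{\min}(x)$
is exactly the slope at $x$ produced by a flat input with $A_q=0$ or $A_g=0$.
Moreover,
\begin{equation}
\lambda_{\min}=\rho-\frac{2\nu+1}{4Y}+O(Y^{-3/2}),
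\label{lmin}
\end{equation}
with $\nu=0$ for $F_2$, $F_2^c$, $f_g$ and $\nu=1$ for $f_q$.

(b) Let $F$ be $F_2^c$ or $f_g$, let $\tau>7/60$, and consider all non-negative
inputs. Then (\ref{lmin}) holds with $\nu=1$.}

\medskip
The expressions $\rho-1/(4Y)$ and $\rho-3/(4Y)$ are the known DAS slopes of the
gluon and the sea \cite{KP,slopes}. The new statement is that they are minima
over whole classes of inputs. For the gluon and charm with monotone inputs,
$\Lambda/\lambda_{\min}\to\sqrt{7/8}\simeq0.935$, so the leading coefficient in
(\ref{Lam}) is within $7\%$ of the best possible one. For $f=3$, part (b)
requires $s>21/20$. It admits valence-like quarks and gluons.

\medskip\noindent
{\bf Theorem 3.} {\it (a) For every monotone input, whenever $\Lambda>0$,
\begin{equation}
F_2^c\ \le\ e_c^2a_sM(\Lambda)f_g\ \le\
\bar z^{\,\min(\Lambda,1)}\,F_2^{c,{\rm DAS}},
\label{cb}
\end{equation}
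where $f_g$ is the exact LO gluon density, also in (\ref{FcDAS}), and
\[
\bar z=\frac{M(1)}{M(0)}=
\frac{4(1+c-3c^2)J-3+6c}{4(1+4c)\,[1+2(1-c)J]}<z_c .
\]
(b) For a non-zero flat input,
\begin{equation}
F_2^c=e_c^2a_s\,M\Bigl(\rho\,\frac{I_1(\sigma)}{I_0(\sigma)}\Bigr)f_g\,
\bigl[1+O(Y^{-3/2})\bigr],
\label{cnew}
\end{equation}
whereas the relative error of (\ref{FcDAS}) is $\rho\,|M'(0)|/M(0)+O(1/Y)$.}

\medskip
Replacing a convolution by a moment at the Regge exponent is an old
device \cite{LY,charm}. Theorem 3 adds the inequality and shows that the Bessel
slope reduces the error from $O(\rho)$ to $O(\rho^3)$.

To prove the theorems we use the Laplace transform in $Y$, marked by a hat, with
$\omega+1$ the usual moment index. The densities at $x$ depend only on the input
at $x'\ge x$, so we may assume that the input is bounded. The DGLAP equations
become $\partial_\tau\hat f=P(\omega)\hat f$, where
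$P_{ab}(\omega)=\int_0^1dz\,z^\omega P_{ab}(z)$ and
\begin{align*}
P_{qq}(z)&=\frac83\Bigl[\frac{1+z^2}{1-z}\Bigr]_+,\qquad
P_{qg}(z)=2f\bigl[z^2+(1-z)^2\bigr],\\
P_{gq}(z)&=\frac83\,\frac{1+(1-z)^2}{z},\\
P_{gg}(z)&=12\Bigl[\frac{z}{(1-z)_+}+\frac{1-z}{z}+z(1-z)\Bigr]+\beta_0\delta(1-z).
\end{align*}
In the variable $y=\ln(1/z)>0$ the kernels are $k_{ab}(y)=zP_{ab}(z)>0$.

Call a function of $\omega$ {\it positive} if it is the transform of a
non-negative measure on $[0,\infty)$, and {\it positive on} $[0,Y]$ if its
inverse transform is non-negative there. Sums and multiplication by a positive
function preserve both properties. Property (\ref{rise}) means that
$(\omega-\lambda)\hat F$ is positive on $[0,Y]$, and it is therefore inherited
by convolutions with non-negative kernels. An input is monotone when
$\omega\hat f_a(Q_0^2)$ is positive for $a=q,g$. We also use the standard
L\'evy--Khintchine fact that
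\[
\exp\Bigl\{{\rm const}+\int_0^\infty\bigl[e^{-\omega y}-\theta(1-y)\bigr]k(y)\,dy\Bigr\}
\]
is positive if $k\ge0$ and the integral converges. It follows by cutting off
small $y$, expanding the exponential and removing the cutoff.

\medskip\noindent
{\bf Lemma.} {\it Put $\kappa=21/2$, $D=7+2f/3$ and $\Delta=P_{gg}-P_{qq}$.
For $t\ge0$ the following functions are positive:
\[
P_{qg},\quad \omega P_{gq},\quad e^{tP_{qq}},\quad e^{t(P_{gg}-\kappa/\omega)},
\quad H=\frac{\Delta-\kappa/\omega+D+2\omega}{\omega^2}.
\]}

\noindent
{\it Proof.} The first three cases follow from the positivity of the kernels and
the fact that $k_{gq}=\frac83[1+(1-z)^2]$ increases with $y$. The fourth follows
from
\[
k_{gg}-\kappa=\frac{12(1-z+z^2)^2}{1-z}-\frac{21}2
=\frac32\,\frac{(1-\frac92z+z^2)^2+7z^2(z-\frac12)^2}{1-z}\ge0 .
\]
The inverse transform of $H$ is $2+\int_0^y\varphi(y')\,dy'$, where
\begin{align*}
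\varphi&=\int_z^1\bigl[P_{gg}(z')-P_{qq}(z')\bigr]dz'-\kappa y+D\\
&=\tfrac32y-4+\tfrac{20}3\ln(1-z)+\tfrac{64}3z-\tfrac{22}3z^2+4z^3\\
&=\tfrac32y+p(z)-\tfrac{20}3\sum_{i\ge4}\frac{z^i}{i},\qquad
p(z)=-4+\tfrac{44}3z-\tfrac{32}3z^2+\tfrac{16}9z^3 .
\end{align*}
The cubic $p$ is concave on $[0,1]$, with $p(3/8)=3/32$ and $p(1)=16/9$, so
$p>0$ for $z\ge3/8$. For $z\le3/8$ we use $y\ge1+\ln8-8z>3-8z$. The concave
function $\frac32(3-8z)+p(z)$ equals $1/2$ at $z=0$ and $3/32$ at $z=3/8$.
Hence $\frac32y+p>0$ everywhere, and
\[
\int_0^y\varphi\ \ge\ -\frac{20}3\sum_{i\ge4}\frac1{i^2}
=-\frac{20}3\Bigl(\frac{\pi^2}6-\frac{49}{36}\Bigr)>-2 .\qquad\square
\]

We also need the inverse transform of $\omega^{-n-1}e^{\gamma/\omega}$,
$\gamma\ge0$, which is
\[
B_n(u)=\sum_{i\ge0}b_i,\qquad b_i=\frac{\gamma^iu^{n+i}}{i!\,(n+i)!}.
\]
Put $\ell=B_n'/B_n$ and $V=B_{n+1}/B_n$. We have $uB_n'=\sum(n+i)b_i$ and
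$B_{n+1}=u\sum b_i/(n+i+1)=\gamma^{-1}\sum ib_i$. Together with the
Cauchy--Schwarz inequality, these sums give
\begin{equation}
u\ell=n+\gamma V,\qquad V\ge\frac1{\ell+1/u}.
\label{bes}
\end{equation}
For $n=0$ it follows that $\ell(u\ell+1)\ge\gamma$, a known bound on
$I_1/I_0$ \cite{Amos}. Thus
\begin{equation}
\frac{B_0'(u)}{B_0(u)}\ge\frac{\sqrt{1+4\gamma Y}-1}{2Y}\qquad
\mbox{for }0<u\le Y .
\label{B0}
\end{equation}
The jump of $B_0$ at $u=0$ only adds a positive term to its derivative.

\medskip\noindent
{\it Proof of Theorem 1.} It suffices to treat $F=f_g$. Expand $e^{\tau P}$ in
its off-diagonal entries, as in the Markov solutions of \cite{JSW}. Consider a
history that ends in a gluon. Let it spend the time $T$ as a gluon and
$t=\tau-T$ as a quark, with $n$ transitions $q\to g$ and $j$ transitions
$g\to q$. Then $j=n$ if the initial parton is $b=g$, and $j=n-1$ if $b=q$.
Integration over the transition times gives the convergent series
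\begin{gather}
\hat f_g=e^{\tau P_{gg}}\hat f_g(Q_0^2)+\sum_{b=q,g}\sum_{n\ge1}
\int_0^\tau dT\,\frac{T^jt^{n-1}}{j!\,(n-1)!}\,\Phi_T ,
\label{path}\\
\Phi_T=P_{gq}^nP_{qg}^j\,e^{TP_{gg}+tP_{qq}}\hat f_b(Q_0^2).\nonumber
\end{gather}
We show that each term becomes positive on $[0,Y]$ when multiplied by
$\omega-\Lambda$.

By the Lemma, the first term is $\omega^{-1}e^{\kappa\tau/\omega}$ times a
positive function. Since $2\sqrt{\kappa\tau Y}=\sqrt{7/8}\,\sigma$, the right
side of (\ref{B0}) with $\gamma=\kappa\tau$ is at least $\Lambda$. This settles
the first term.

For $n\ge1$ the Lemma shows that $\Phi_T$ is
$\omega^{-n-1}e^{\kappa T/\omega}$ times a positive function. The difficulty is
that $T$ can be small, and then $B_n$ may rise too slowly. We therefore bound
the deficit by an expression whose integral over $T$ has a definite sign. Take
$\gamma=\kappa T$ and $0<u\le Y$. The first relation in (\ref{bes}) gives
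$\ell\ge1/u$ and
\[
W\equiv n-t(\kappa V-D-2\ell)=u\ell-\kappa\tau V+t(D+2\ell).
\]
Using $t\le\tau$, $(Y-u)\ell\ge Y/u-1$ and the second relation in (\ref{bes}),
we obtain
\begin{align*}
2(Y+\tau)\ell-W&\ge(2Y-u)\ell+\kappa\tau V-D\tau\\
&\ge Y\Bigl(\ell+\frac1u\Bigr)+\frac{\kappa\tau}{\ell+1/u}-1-D\tau\\
&\ge2\sqrt{\kappa\tau Y}-1-D\tau=2(Y+\tau)\Lambda .
\end{align*}
Multiply by $B_n(u)$ and convolve with the remaining positive factor of
$\Phi_T$. Since $B_n(0)=0$, this shows that
\begin{equation}
2(Y+\tau)(\omega-\Lambda)\Phi_T-
\bigl[n-t(\kappa/\omega-D-2\omega)\bigr]\Phi_T
\label{diff}
\end{equation}
is positive on $[0,Y]$. The subtracted term equals
$(n-t\Delta)\Phi_T+tH\omega^2\Phi_T$. Here $H\omega^2\Phi_T$ is positive by the
Lemma, because $n\ge1$. At fixed $\tau$ we have
$\partial_t\Phi_T=-\Delta\Phi_T$, so an integration by parts gives
\begin{align*}
\int_0^\tau dT\,T^jt^{n-1}(n-t\Delta)\Phi_T
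&=\int_0^\tau dt\,T^j\,\partial_t(t^n\Phi_T)\\
&=\delta_{j0}\,\tau^n\Phi_0+j\int_0^\tau dT\,T^{j-1}t^n\Phi_T .
\end{align*}
This is positive too. Integrating (\ref{diff}) with the weight $T^jt^{n-1}$ and
summing (\ref{path}) proves (a).

For any non-negative input, $\hat f_a(Q_0^2)/\omega$ is a monotone input, and it
evolves into $\hat f_a/\omega$. Part (a) for this input gives (b).
$\square$

\medskip\noindent
{\it Proof of Theorem 2.} Let $Z(Y)$ be the observable $F$ for a non-zero flat
input. We first find its large-$Y$ behavior.

The matrix $P(\omega)$ has poles only at $\omega=0,-1,-2,\dots$. For large
$|\omega|$ with $|\arg\omega|\le5\pi/6$, it equals
$-{\rm diag}(16/3,12)\ln\omega+O(1)$, so that
$e^{\tau P}=O(|\omega|^{-16\tau/3})$. The inversion contour for $f_q$ and $f_g$
can thus be replaced by a circle around $0$, of radius less than $1/4$, and two
rays leaving $\omega=-1/2$ at the angles $\pm3\pi/4$. For $Y\ge1$ the rays
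contribute $O(e^{-Y/2})$, together with all derivatives.

For $F_2^c$ the integrand on the circle is multiplied by $e_c^2a_sM(\omega)$,
which is analytic for ${\rm Re}\,\omega>-1$. The remainder and its derivatives
stay bounded as $Y\to\infty$. Indeed, the difference between $f_g(u)$ and its
circle integral has bounded derivatives for $u\ge1$ and is $O(e^{|u|/4})$ for
$u\le2$. Split it by a smooth cutoff between $1$ and $2$. In the convolution of
the second piece, put the derivatives on $zC(z)$, all of whose $y$ derivatives
are $O(ye^{-y})$ at large $y$.

The matrix $\omega P$ is analytic at $\omega=0$, where its eigenvalues are $12$
and $0$. On a small disk, $P$ therefore has analytic projectors, one analytic
eigenvalue, and one eigenvalue equal to $12/\omega$ plus an analytic function.
The first eigenvalue contributes a constant to the circle integral. The second
contributes $\oint\frac{d\omega}{2\pi i\omega}h(\omega)e^{\omega Y+12\tau/\omega}$,
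with $h=\sum h_k\omega^k$ analytic. Hence
\begin{equation}
Z(Y)=\sum_{k\ge\nu}h_k\,\rho^kI_k(\sigma)+R(Y),
\label{ser}
\end{equation}
where $R$ and its derivatives are bounded. The growing mode has gluon amplitude
proportional to $A_g+\frac49A_q>0$ at $\omega=0$, and quark-to-gluon ratio
$f\omega/9+O(\omega^2)$. So $h_\nu>0$, with $\nu$ as in part (a).

Since $I_k\le I_0$, the series converges geometrically for small $\rho$. Also
$\partial_Y(\rho^kI_k)=\rho^{k+1}I_{k+1}$ and
$I_{k+1}/I_k=1-(2k+1)/(2\sigma)+O(\sigma^{-2})$. Both $\rho$ and $1/\sigma$ are
proportional to $Y^{-1/2}$, so the slope $\lambda=Z'/Z$ satisfies
\begin{equation}
\lambda=\rho-\frac{2\nu+1}{4Y}+O(Y^{-3/2}),\qquad
\lambda'=\lambda\Bigl(\frac{Z''}{Z'}-\lambda\Bigr)=-\frac{\rho}{2Y}+O(Y^{-2}).
\label{as}
\end{equation}
In the second relation we used that $Z'$ has the form (\ref{ser}) with
$\nu\to\nu+1$. Consequently, beyond some $Y=U$ the slopes of both $Z$ and $Z'$
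decrease to zero.

On $(0,U]$ we have $k_{qq},k_{gg}\ge\epsilon$ for some $\epsilon>0$, and the
kernels at $y>U$ do not affect the solution on $[0,U]$. There $\hat Z$ is
therefore $\omega^{-1}e^{\epsilon\tau/\omega}$ times a positive function. By
(\ref{B0}), the slope of $Z$ on $[0,U]$ is bounded below by some $\delta>0$.
If $Y>U$ is so large that $\lambda(Y)<\delta$, the smallest slope of $Z$ on
$[0,Y]$ is $\lambda(Y)$.

Let $Z_q$ and $Z_g$ correspond to $(A_q,A_g)=(1,0)$ and $(0,1)$. For a monotone
input, $\hat F=\sum_b\hat Z_b\,\omega\hat f_b(Q_0^2)$ is a combination of the
$\hat Z_b$ with positive coefficients. So $F$ rises with the smaller of the two
flat slopes at $Y$, and the corresponding flat input attains this value. This
proves (a).

For (b), $F$ is a sum of convolutions of the inputs with the Green functions
$Z_b'$. The argument can be repeated for $Z_b'$ if, on $[0,U]$, $\omega\hat Z_b$
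is again $\omega^{-1}e^{\epsilon\tau/\omega}$ times a positive function. In the
terms of (\ref{path}) with $n\ge1$, the factor $\omega^{-1}$ is supplied by
$P_{gq}$. For the first term, use $y\ge2(1-z)/(1+z)$ and put $w=z-\frac12$:
\[
y\,k_{gg}\ge\frac{24(\frac34+w^2)^2}{\frac32+w}
\ge\frac{\frac{27}2+36w^2}{\frac32+w}>\frac{60}7 .
\]
The last step is the inequality $168w^2-40w+3>0$. For $\tau>7/60$ we thus have
$k_{gg}\ge1/(\tau y)+\epsilon$ on $(0,U]$, after decreasing $\epsilon$ if
necessary. The kernel $1/y$ corresponds to $-\ln\omega+{\rm const}$, and so
supplies the factor $\omega^{-1}$ in $e^{\tau P_{gg}}$. The slopes of $Z_b'$ are
given by (\ref{as}) with $\nu=1$. They are approached by inputs concentrated
near $x=1$, which proves (b). $\square$

\medskip
For the gluon, some condition on $\tau$ in (b) is necessary. If $\tau<1/12$,
then $e^{\tau P_{gg}}\sim{\rm const}\cdot\omega^{-12\tau}$ decreases more slowly
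than $1/\omega$. The gluon Green function is then unbounded near $Y=0$, and a
narrow bump in the input leaves a region of negative slope.

\medskip\noindent
{\it Proof of Theorem 3.} Theorem 1 gives $f_g(x/z)\le z^\Lambda f_g(x)$.
Inserting this in (\ref{Fc}) yields the first inequality in (\ref{cb}). The
second is Jensen's inequality for the concave function $z^{\min(\Lambda,1)}$
with the weight $C(z)/M(0)$.

To compute $M(1)$, put $K_i=\int_0^{z_c}z^idz/[v(1-z)]$, so that $K_0=J$. Then
$\int z^iL\,dz=K_i/(i+1)$ and $\int z^iv\,dz=K_i-(1+4c)K_{i+1}$. Integrating the
derivative of $z^iv(1-z)$ gives
\[
(i+1)(1+4c)K_{i+1}=(2i+1)(1+2c)K_i-iK_{i-1}-\delta_{i0}.
\]
These relations reduce $M(1)$ to $(1-2c)K_1/2+J/6$ with
$K_1=[(1+2c)J-1]/(1+4c)$, which is the stated value of $\bar z$.

For (b), expand $M(\omega)$ in the circle integral that leads to (\ref{ser}).
With primes on $f_g$ denoting $Y$ derivatives,
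\[
\frac{F_2^c}{e_c^2a_s}=M(0)f_g+M'(0)f_g'+\tfrac12M''(0)f_g''+O(\rho^3)f_g .
\]
By (\ref{as}), $f_g'/f_g=\lambda$ and $f_g''/f_g=\lambda^2+O(Y^{-3/2})$, where
$\lambda=\rho I_1/I_0+O(Y^{-3/2})$. This gives (\ref{cnew}). The error of
(\ref{FcDAS}) follows from $M'(0)<0$. $\square$

\medskip
The bounds are restrictive in the HERA range. Take $f=3$, $s=1$ and $x=10^{-4}$.
Then $\sigma\simeq7.01$ and $\Lambda\simeq0.244$, while the DAS gluon slope is
$\rho I_1/I_0\simeq0.35$. For $Q^2=6m_c^2\simeq10$~GeV$^2$ we have
$\bar z\simeq0.202$ and $\bar z^\Lambda\simeq0.68$. At this point
Eq.~(\ref{FcDAS}) exceeds the LO fusion integral by more than $45\%$ for every
monotone input.

Theorem 1 also limits the starting scale. Evolution preserves monotonicity, so
the theorem can be applied from every intermediate scale. For example,
$\Lambda>0.2$ at $x=10^{-4}$ and $s=0.7$. A slope of $F_2^c$ equal to $0.2$ at
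this $x$ would therefore exclude, at LO, monotone non-negative densities at all
scales with $s\ge0.7$.

We have made no fit, and the results do not replace the next-to-leading order
fits of \cite{KS}. The explicit bound (\ref{Lam}) concerns the gluon and the
quantities driven by it. For the complete $F_2$ we have only Theorem 2(a), whose
threshold in $x$ is not explicit. Beyond LO the $\overline{\rm MS}$ kernels are
not positive, and the proofs do not carry over. A natural next step is to repeat
the analysis of the combined $F_2$ and $F_2^c$ data with (\ref{cnew}) in place
of (\ref{FcDAS}).

\begin{thebibliography}{99}

\bibitem{HERA}
\textit{Aaron F. D. et al. (H1 and ZEUS Collaborations)} //
JHEP. 2010. {\bf V. 1001.} P. 109;
\textit{Cooper-Sarkar A. M. and Newman P. R.} // arXiv:2610.26393.

\bibitem{KP}
\textit{Kotikov A. V. and Parente G.} //
Nucl. Phys. B. 1999. {\bf V. 549.} P. 242;
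\textit{Illarionov A. Yu., Kotikov A. V. and Parente G.} //
Phys. Part. Nucl. 2008. {\bf V. 39.} P. 307.

\bibitem{DR}
\textit{De R\'ujula A. et al.} // Phys. Rev. D. 1974. {\bf V. 10.} P. 1649.

\bibitem{BF}
\textit{Ball R. D. and Forte S.} // Phys. Lett. B. 1994. {\bf V. 335.} P. 77;
\textit{Mankiewicz L., Saalfeld A. and Weigl T.} //
Phys. Lett. B. 1997. {\bf V. 393.} P. 175.

\bibitem{KS}
\textit{Kotikov A. V. and Shaikhatdenov B. G.} // arXiv:1606.07888.

\bibitem{slopes}
\textit{Kotikov A. V. and Parente G.} //
J. Exp. Theor. Phys. 2003. {\bf V. 97.} P. 859;
\textit{Cvetic G., Illarionov A. Yu., Kniehl B. A. and Kotikov A. V.} //
Phys. Lett. B. 2009. {\bf V. 679.} P. 350.

\bibitem{charm}
\textit{Illarionov A. Yu., Kniehl B. A. and Kotikov A. V.} //
Phys. Lett. B. 2008. {\bf V. 663.} P. 66;
\textit{Illarionov A. Yu. and Kotikov A. V.} //
Phys. Atom. Nucl. 2012. {\bf V. 75.} P. 1234.

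\bibitem{AKL}
\textit{Abdulov N. A., Kotikov A. V. and Lipatov A. V.} // arXiv:2210.17396.

\bibitem{pos}
\textit{Llewellyn Smith C. H. and Wolfram S.} //
Nucl. Phys. B. 1978. {\bf V. 138.} P. 333;
\textit{Collins J. C. and Qiu J.} // Phys. Rev. D. 1989. {\bf V. 39.} P. 1398.

\bibitem{BP}
\textit{Bondarenko S. and Prygarin A.} // arXiv:2610.28115.

\bibitem{Witten}
\textit{Witten E.} // Nucl. Phys. B. 1976. {\bf V. 104.} P. 445.

\bibitem{LY}
\textit{L\'opez C. and Yndur\'ain F. J.} //
Nucl. Phys. B. 1980. {\bf V. 171.} P. 231;
\textit{Kotikov A. V.} // Phys. Rev. D. 1994. {\bf V. 49.} P. 5746.

\bibitem{Amos}
\textit{Amos D. E.} // Math. Comp. 1974. {\bf V. 28.} P. 239.

\bibitem{JSW}
\textit{Jadach S., Skrzypek M. and W\c{a}s Z.} //
``Hierarchically organized iterative solutions of the evolution equations in
QCD,'' Acta Phys. Polon. B. 2008. {\bf V. 39.}

\end{thebibliography}
\end{document}
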